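\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\RCA}{\mathsf{RCA}}
\newcommand{\ACA}{\mathsf{ACA}}
\newcommand{\ATR}{\mathsf{ATR}}
\newcommand{\OS}{\mathsf{OS}}
\newcommand{\AOS}{\mathsf{AOS}}
\newcommand{\Spec}{\mathsf{Spec}}
\newcommand{\FIN}{\mathrm{FIN}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\SphQ}{\mathbb{S}_{\mathbb{Q}}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\pos}{\operatorname{pos}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bu}{\mathbf{u}}
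\newcommand{\lto}{\rightsquigarrow}

\begin{document}

\title{Gowers's $c_0$ theorem and computability theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gowers's $c_0$ theorem says that a Lipschitz function on the unit sphere of $c_0$ is, for each $\varepsilon>0$, constant up to $\varepsilon$ on the sphere of some infinite-dimensional subspace. The usual proofs go through a strengthening of Hindman's theorem, and it is a long-standing problem whether even Hindman's theorem has arithmetical solutions. We give a new proof of the $c_0$ theorem that uses neither Hindman's theorem nor idempotent ultrafilters, only almost periodic points and the finite pigeonhole principle. It yields arithmetical solutions, and it lets us determine the strength of the theorem exactly. Over $\RCA_0$, the $c_0$ theorem is equivalent to $\ACA_0'$, and hence to Ramsey's theorem for all exponents. For $1$-Lipschitz functions and a fixed small $\varepsilon$ it is equivalent to $\ACA_0$. Its classically equivalent form, that every Lipschitz function has nonempty spectrum in the sense of Milman, is strictly stronger: it is equivalent to $\ACA_0^+$. In particular, there is a computable Lipschitz function whose spectrum is a single real of degree $\mathbf{0}^{(\omega)}$.
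\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $c_0$ be the Banach space of real sequences tending to $0$, with the supremum norm, and let $\Sph$ be its unit sphere. Gowers's 1992 article ``Lipschitz functions on classical spaces'' \cite{Gowers} contains the following result.

\begin{theorem}[Gowers \cite{Gowers}]\label{thm:gowers}
For every Lipschitz function $f:\Sph\to\mathbb{R}$ and every $\varepsilon>0$ there is an infinite-dimensional subspace $E$ of $c_0$ such that $|f(x)-f(y)|\leq\varepsilon$ for all $x,y\in E\cap\Sph$.
\end{theorem}

\noindent One says that $c_0$ is \emph{oscillation stable}. This is the main positive Ramsey theorem for Banach spaces of its kind, since Odell and Schlumprecht \cite{OS} showed that the analogue fails for every $\ell_p$ with $1\leq p<\infty$. The result can also be phrased in the older language of Milman \cite{Milman}. The \emph{spectrum} of $f$ is the set of reals $\lambda$ such that, for every $\varepsilon>0$, we have $|f-\lambda|\leq\varepsilon$ on the sphere of some infinite-dimensional subspace. By compactness, Theorem~\ref{thm:gowers} says exactly that every Lipschitz function on $\Sph$ has nonempty spectrum.

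This article determines how complicated the subspaces in Theorem~\ref{thm:gowers} must be, and which axioms are needed to prove that they exist. For background on reverse mathematics, see Simpson \cite{Simpson} and Hirschfeldt \cite{Hirschfeldt}.

Our starting point is the work of Benham, DeLapo, Dzhafarov, Solomon, and Villano \cite{BDDSV} on the Ginsburg--Sands theorem. That theorem also comes from outside logic, also says that every infinite space of a certain kind has a homogeneous subspace, and is also proved by means of a partition theorem. They found that its $T_1$ case falls between the usual benchmarks, strictly above Ramsey's theorem for pairs and strictly below $\ACA_0$. We find that Gowers's theorem falls in the next gap up, between $\ACA_0$ and $\ATR_0$. Two systems in this gap will concern us.

\begin{definition}
Write $X^{(n)}$ for the $n$th Turing jump of $X$.
\begin{itemize}
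\item $\ACA_0'$ is $\RCA_0$ together with the statement that for all $X$ and $n$, the sequence $\langle X^{(j)}:j\leq n\rangle$ exists.
\item $\ACA_0^+$ is $\RCA_0$ together with the statement that for all $X$, the sequence $X^{(\omega)}=\langle X^{(j)}:j\in\N\rangle$ exists.
\end{itemize}
\end{definition}

\noindent The systems $\ACA_0$, $\ACA_0'$, $\ACA_0^+$, $\ATR_0$ are strictly increasing in strength. The first two have the same $\omega$-models, and $\ACA_0'$ is equivalent to Ramsey's theorem for all exponents (see \cite[Chapter 6]{Hirschfeldt}). Further combinatorial equivalents of $\ACA_0'$ and $\ACA_0^+$ appear in Cholak, Dobrinen, and Towsner \cite{CDT} and in Carlucci and Zdanowski \cite{CZ}, respectively.

The obstacle to analyzing Theorem~\ref{thm:gowers} is Hindman's theorem. Gowers deduced his result from a partition theorem for the set $\FIN_{\pm k}$, which he proved with idempotent ultrafilters, alongside his $\FIN_k$ theorem (see also \cite[Chapter 2]{Todorcevic}). Kanellopoulos \cite{Kanellopoulos} later gave a combinatorial proof. Both arguments are inductions whose first level is Hindman's theorem. Blass, Hirst, and Simpson \cite{BHS} showed that Hindman's theorem implies $\ACA_0$ and is provable in $\ACA_0^+$, and closing this gap is a well-known problem \cite[Question 9]{Montalban}. Liao \cite{Liao} and Liu and Patey \cite{LP} have recently made progress on it, but no arithmetical upper bound on solutions is known. So the existing proofs give no arithmetical bound for Theorem~\ref{thm:gowers} either. Elementary proofs with explicit bounds have been found for the finite-dimensional versions, by Ojeda-Aristizabal \cite{Ojeda} and Tyros \cite{Tyros}.

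We show that the obstacle can be bypassed. In dynamical terms, Hindman's theorem asks for a point of a minimal system that is proximal to a given point, and the difficulty is to locate one. Our key observation, Lemma~\ref{lem:merge}, is that once small perturbations are allowed, \emph{any} two points of a minimal system become proximal, so that there is nothing to locate. This leads to what is, as far as we know, the first proof of Theorem~\ref{thm:gowers} that does not pass through Hindman's theorem or a strengthening of it. Together with a matching coding argument, it gives our main result.

\begin{theorem}\label{thm:main}
Over $\RCA_0$:
\begin{enumerate}
\item Theorem~\ref{thm:gowers} is equivalent to $\ACA_0'$;
\item the statement that every Lipschitz function on $\Sph$ has nonempty spectrum is equivalent to $\ACA_0^+$.
\end{enumerate}
\end{theorem}

\noindent We give the new proof in Section~\ref{sec:proof} and set up the formalization in Section~\ref{sec:background}. The two parts of Theorem~\ref{thm:main} are proved in Sections~\ref{sec:OS} and~\ref{sec:spec}. Our results do not settle the strength of Hindman's theorem itself.

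\section{A proof of Gowers's theorem}\label{sec:proof}

In this section we argue in ordinary mathematics. The discretization of $c_0$, the maps $T$ and $S=-T$ below, and the use of sums of successive images under $S$ all come from Gowers \cite{Gowers}. Lemma~\ref{lem:ap} is standard topological dynamics.

\subsection{Words and configurations}

Fix $k\geq 2$. A \emph{word} is a finitely supported function $w:\N\to\{-k,\ldots,k\}$. For $l\leq k$, let $W_l$ be the set of words whose entries have absolute value at most $l$. We write $w>m$ if every element of $\supp w$ exceeds $m$, and $v<w$ if every element of $\supp v$ is below every element of $\supp w$. Both hold vacuously for the zero word. Two words are \emph{neighbors} if they differ by at most $1$ in each coordinate.

Let $Tw$ be the result of moving each nonzero entry of $w$ one step towards $0$, and let $Sw=-Tw$. For $t\in W_k$ and $l\leq k$, put
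\[
t[l]=S^{k-l}t.
\]
Then $t[l]=0$ for $l\leq 0$, and $(St)[l]=t[l-1]$. Every $w\in W_l$ equals $t[l]$ for some $t$ with the same support as $w$.

\begin{theorem}\label{thm:words}
For every coloring $c:W_k\to r$ there are a color $i<r$ and words $t_0<t_1<\cdots$, each having an entry equal to $k$, with the following property. If $l_0,\ldots,l_p\leq k$ and $\max_n l_n=k$, then $\sum_{n\leq p}t_n[l_n]$ has a neighbor of color $i$.
\end{theorem}

Let $\mathcal{X}=r^{W_k}$ be the compact space of all $r$-colorings of $W_k$. For $x\in\mathcal{X}$ and a word $w$, define $x\cdot w\in\mathcal{X}$ by
\[
(x\cdot w)(v)=
\begin{cases}
x(v+w)&\text{if }v<w,\\
0&\text{otherwise.}
\end{cases}
\]
The map $x\mapsto x\cdot w$ is continuous, $x\cdot 0=x$, and $(x\cdot w)\cdot v=x\cdot(v+w)$ whenever $v<w$.

We write $x^l$ for the point $x\in\mathcal{X}$ tagged with a \emph{level} $l\in\{0,\ldots,k\}$. A \emph{configuration} is a finite tuple of tagged points. A word $t\in W_k$ acts on a configuration $\bx$ by sending each coordinate $x^l$ to $(x\cdot t[l])^l$. We denote the result by $\bx\cdot t$.

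\begin{definition}
We write $(\bx\mid\bu)\lto(\bx'\mid\bu')$ if the following holds for every neighborhood $U$ of $(\bx',\bu')$ and every $m$. There is a word $t>m$, and for each coordinate of $\bu$, of level $l$ say, there is a neighbor $w>m$ of $t[l]$, such that applying $t$ to $\bx$ and applying to each coordinate of $\bu$ its own word $w$ gives an element of $U$.

We write $\bx\to\bx'$ for the case in which $\bu$ is empty.
\end{definition}

\noindent So coordinates to the left of the bar move exactly, while those to the right may be perturbed, each in its own way. Equivalently, the relation is witnessed by a sequence of words, with supports tending to infinity, along which the images converge. We use the following rules without further comment.
\begin{itemize}
\item The relations are reflexive and transitive. For transitivity, choose words for the second step first. By continuity, we can then choose words for the first step that are accurate enough and lie beyond all of these. Now add the two.
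\item Coordinates can be deleted, duplicated, or copied from the left of the bar to the right.
\item New coordinates can be added on the left. Passing to a subsequence of the witnesses, they converge to some limit. Coordinates of level $0$ do not move.
\item A relation remains true if all of its levels are raised by $1$, provided they stay at most $k$. This follows by replacing $t$ with $St$.
\end{itemize}

\subsection{Almost periodic configurations}

Call $\bx$ \emph{almost periodic} if $\bx\to\bx'$ implies $\bx'\to\bx$. In this case every such $\bx'$ is almost periodic, and so is every subtuple of $\bx$.

\begin{lemma}\label{lem:ap}
\
\begin{enumerate}
\item For every $\bx$ there is an almost periodic $\bz$ with $\bx\to\bz$.
\item Suppose $\bu\to\bx$ and $\bx$ is almost periodic. For every tagged point $u^l$ there is an $x$ such that $(\bu,u^l)\to(\bx,x^l)$ and $(\bx,x^l)$ is almost periodic.
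\end{enumerate}
\end{lemma}

\begin{proof}
For (1), given a clopen set $U$ of configurations and a number $m$, let
\[
C(U,m)=\{\bz:\bz\cdot t\notin U\text{ for all }t>m\}.
\]
This set is closed, is closed under $\to$, and is disjoint from $U$. Start with the closed set $\{\bz:\bx\to\bz\}$. Go through the pairs $(U,m)$ in order, intersecting the current set with $C(U,m)$ whenever the result is nonempty. The final intersection $M$ is nonempty and closed under $\to$. Fix $\bz\in M$, and suppose $\bz\to\bz'$ but not $\bz'\to\bz$. Then $\bz'\in M\cap C(U,m)$ for some $m$ and some $U$ containing $\bz$. Hence the pair $(U,m)$ was used, so $\bz\in C(U,m)$, which is impossible.

For (2), we have $(\bu,u^l)\to(\bx,u_1^l)$ for some $u_1$. By (1), $(\bx,u_1^l)\to(\bx',u_2^l)$ for some almost periodic configuration $(\bx',u_2^l)$. Since $\bx$ is almost periodic, $\bx'\to\bx$. So $(\bx',u_2^l)\to(\bx,x^l)$ for some $x$, and this $x$ is as required.
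\end{proof}

Given points $y_0,\ldots,y_m$, let
\[
\Delta_m=\langle y_j^l:0\leq l\leq j\leq m\rangle.
\]
Thus $y_j$ occurs in $\Delta_m$ once at each level up to $j$.

\begin{lemma}\label{lem:diagonal}
Suppose $m<k$ and $\Delta_m$ is almost periodic. For every $z\in\mathcal{X}$ there is a point $y_{m+1}$ such that $z^{m+1}\to y_{m+1}^{m+1}$ and $\Delta_{m+1}$ is almost periodic.
\end{lemma}

\begin{proof}
Let $x_{m+2}=z$. Starting from the relation $\Delta_m\to\Delta_m$, apply Lemma~\ref{lem:ap}(2) for $l=m+1,m,\ldots,1$ in turn. At step $l$, add the coordinate $x_{l+1}^l$, and call the point obtained $x_l$. The outcome is a relation
\begin{equation}\label{eq:chain}
(\Delta_m,x_{m+2}^{m+1},x_{m+1}^m,\ldots,x_2^1)\to(\Delta_m,x_{m+1}^{m+1},x_m^m,\ldots,x_1^1)
\end{equation}
whose right side is almost periodic. For $0\leq i\leq m$, let
\[
\bz_i=\bigl(\Delta_m,\langle x_{\max(l-i,1)}^{\,l}:1\leq l\leq m+1\rangle\bigr),
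\]
so that $\bz_0$ is the right side of \eqref{eq:chain}.

We claim that $\bz_{i-1}\to\bz_i$ for $1\leq i\leq m$. Use the words $S^it$, where $t$ runs through witnesses for \eqref{eq:chain}. On a coordinate of level $l$, such a word acts as $t[l-i]$. If $l\leq i$, this is the identity. If $l>i$, then by \eqref{eq:chain} these words take $x_{l-i+1}$ to $x_{l-i}$ in the limit. They also take $y_j$ to $y_j$ for $l\leq j\leq m$, because $y_j^{l-i}$ is a coordinate of $\Delta_m$. This proves the claim.

So $\bz_m$ is almost periodic, and it consists of $\Delta_m$ together with $x_1$ at each of the levels $1,\ldots,m+1$. Adding a coordinate of level $0$ changes nothing. Since $z^{m+1}\to x_{m+1}^{m+1}\to x_1^{m+1}$, we may take $y_{m+1}=x_1$.
\end{proof}

\subsection{Merging two points}

The next lemma takes the place of the idempotent ultrafilter. It is the only source of perturbations in the proof.

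\begin{lemma}\label{lem:merge}
If $y^l$ is almost periodic and $z^l\to y^l$, then $(y^l\mid z^l)\lto(v^l\mid v^l)$ for some $v\in\mathcal{X}$.
\end{lemma}

\begin{proof}
All points in this proof have level $l$, and we omit the tag. Let $M=\{x:y\to x\}$. This is a closed set, it is closed under $\to$, and $x\to x'$ for all $x,x'\in M$.

Write $(a,b)\Rightarrow(a',b')$ if there are neighbors $w_n,w_n'\in W_l$, with $w_n,w_n'>n$, such that $a\cdot w_n$ converges to $a'$ and $b\cdot w_n'$ converges to $b'$. This relation is transitive, for the same reason as before. Call $(a,b)$ \emph{mergeable} if $(a,b)\Rightarrow(v,v)$ for some $v$. It suffices to show that $(y,z)$ is mergeable.

\smallskip
\emph{Claim 1. If $x\in M$ and $(x,x)\Rightarrow(a,b)$, then $(a,b)$ is mergeable.}

Suppose not. By compactness, there are a finite set $F$ of words and a number $m$ such that
\[
(a\cdot w)\restriction F\neq(b\cdot w')\restriction F\quad\text{for all neighbors }w,w'\in W_l\text{ with }w,w'>m.
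\]
Let $C$ be the set of all pairs of points that satisfy this condition in place of $(a,b)$. Then $C$ is closed, symmetric, and closed under $\Rightarrow$. Taking $w=w'=0$, we see that the two members of any pair in $C$ differ on $F$.

We show by induction on $q$ that there are $x_0,\ldots,x_q\in M$ with $(x_i,x_j)\in C$ whenever $i\neq j$. This is trivial for $q=0$. Given such points, we have $x_q\to x$, and so $(x_q,x_q)\Rightarrow(x,x)\Rightarrow(a,b)$. Let $w_n,w_n'$ witness that $(x_q,x_q)\Rightarrow(a,b)$. Passing to a subsequence, assume that $x_i\cdot w_n$ converges to a point $x_i'$ for each $i<q$. For distinct $i,j<q$ we then have
\[
(x_i,x_j)\Rightarrow(x_i',x_j'),\qquad(x_i,x_q)\Rightarrow(x_i',a),\qquad(x_i,x_q)\Rightarrow(x_i',b).
\]
Since also $(a,b)\in C$, the points $x_0',\ldots,x_{q-1}',a,b$ of $M$ complete the inductive step. For $q=r^{|F|}$, two of the points $x_0,\ldots,x_q$ must agree on $F$. This contradiction proves the claim.

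\smallskip
\emph{Claim 2. Every pair of points of $M$ is mergeable.}

Let $a,b\in M$, and choose $w_n\in W_l$ with $w_n>n$ such that $a\cdot w_n$ converges to $b$. Passing to a subsequence, assume that $a\cdot T^pw_n$ converges to a point $a_p$ for each $p\leq l$. Then $a_0=b$ and $a_l=a$. As $T^pw_n$ and $T^{p+1}w_n$ are neighbors, $(a,a)\Rightarrow(a_p,a_{p+1})$.

We show by induction on $p\leq l$ that $(a_0,a_p)$ is mergeable. The case $p=0$ is trivial. Suppose $u_n,u_n'$ witness that $(a_0,a_p)\Rightarrow(v,v)$, and let $v'$ be a cluster point of $a_{p+1}\cdot u_n'$. The pairs $u_n,u_n'$ show that $(a_0,a_{p+1})\Rightarrow(v,v')$, and the pairs $u_n',u_n'$ show that $(a_p,a_{p+1})\Rightarrow(v,v')$. The latter gives $(a,a)\Rightarrow(v,v')$, so $(v,v')$ is mergeable by Claim 1. Hence so is $(a_0,a_{p+1})$, and the claim follows.

\smallskip
Finally, $z\to y$ gives $(y,z)\Rightarrow(y',y)$ for some $y'\in M$, and $(y',y)$ is mergeable by Claim 2.
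\end{proof}

\noindent Note that the perturbations in Claim 2 do not accumulate, because successive steps use words with disjoint supports.

\subsection{Completing the proof}

\begin{lemma}\label{lem:targets}
For every $c\in\mathcal{X}$ and $m\leq k$ there are points $y_0=c,y_1,\ldots,y_m$ such that $\Delta_m$ is almost periodic and
\begin{equation}\label{eq:targets}
\bigl(\Delta_m\bigm|\langle y_j^l:j<l\leq m\rangle\bigr)\lto\bigl(\Delta_m\bigm|\langle y_l^l:j<l\leq m\rangle\bigr).
\end{equation}
\end{lemma}

\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. Assume the result for some $m<k$, and let $\Gamma=\langle y_j^l:j<l\leq m+1\rangle$. This configuration involves only $y_0,\ldots,y_m$.

Raising all levels in \eqref{eq:targets} by $1$, we get
\[
(\Delta_m\mid\Gamma)\lto\bigl(\Delta_m\bigm|\langle y_{l-1}^l:j<l\leq m+1\rangle\bigr).
\]
Indeed, the coordinate $y_j^l$ of $\Gamma$ comes from $y_j^{l-1}$, which lies to the right of the bar in \eqref{eq:targets} if $j<l-1$, and in $\Delta_m$ if $j=l-1$. All coordinates of a given level to the right of the bar are now equal, so we list only one of each. Apply \eqref{eq:targets} once more, this time without raising levels, and let $z$ be the limit of the extra coordinate $y_m^{m+1}$. Altogether,
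\begin{equation}\label{eq:z}
(\Delta_m\mid\Gamma)\lto(\Delta_m\mid y_1^1,\ldots,y_m^m,z^{m+1}).
\end{equation}

Obtain $y_{m+1}$ from $z$ by Lemma~\ref{lem:diagonal}, and write $\Delta_{m+1}=(\Delta_m,\by)$. Adding $\by$ on the left in \eqref{eq:z} gives
\[
(\Delta_{m+1}\mid\Gamma)\lto(\Delta_m,\by'\mid y_1^1,\ldots,y_m^m,z^{m+1})
\]
for some $\by'$. Let $y^{m+1}$ be the coordinate of $\by'$ of level $m+1$. Then $z^{m+1}\to y_{m+1}^{m+1}\to y^{m+1}$, and $y^{m+1}$ is almost periodic. So Lemma~\ref{lem:merge} applies to $(y^{m+1}\mid z^{m+1})$. Add the other coordinates of $(\Delta_m,\by')$ to the left of the resulting relation, and copy the coordinates $y_1^1,\ldots,y_m^m$ of $\Delta_m$ to the right. By transitivity,
\[
(\Delta_{m+1}\mid\Gamma)\lto(\Delta'\mid\bu)
\]
for some $\Delta'$ and $\bu$, where for $1\leq l\leq m+1$ the coordinate of $\bu$ of level $l$ equals the coordinate of $\Delta'$ that comes from $y_l^l$.

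In particular, $\Delta_{m+1}\to\Delta'$. By almost periodicity, $\Delta'\to\Delta_{m+1}$. Copying coordinates once more, $(\Delta'\mid\bu)\lto(\Delta_{m+1}\mid y_1^1,\ldots,y_{m+1}^{m+1})$. This gives \eqref{eq:targets} for $m+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:words}]
Take $y_0=c,y_1,\ldots,y_k$ from Lemma~\ref{lem:targets}. Let $d_n$ be the word whose only nonzero entry is $k$, at position $n$, and let $\Delta'$ be a cluster point of $\Delta_k\cdot d_n$. Since $\Delta'\to\Delta_k$, the relation $\Delta_k\to\Delta_k$ is witnessed by words having an entry equal to $k$. Following \eqref{eq:targets} by this relation, we obtain:
\begin{quote}
For every $N$ there is a word $t>N$ with an entry equal to $k$, and for all $l,j\leq k$ there is a neighbor $w_{l,j}>N$ of $t[l]$, such that
\[
y_j(v+w_{l,j})=y_{\max(l,j)}(v)
\]
for every word $v$ supported in $[0,N]$.
\end{quote}
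Apply this to $N_0<N_1<\cdots$ to get words $t_n$ and $w_{n,l,j}$, choosing $N_{n+1}$ beyond the supports of all the words obtained for $N_n$.

Let $l_0,\ldots,l_p$ have maximum $k$. Put $j_n=\max(0,l_{n+1},\ldots,l_p)$ for $-1\leq n\leq p$, and let $v_n=\sum_{i\leq n}w_{i,l_i,j_i}$, with $v_{-1}=0$. Then $v_p$ is a neighbor of $\sum_{n\leq p}t_n[l_n]$, and $y_{j_n}(v_n)=y_{j_{n-1}}(v_{n-1})$ for $0\leq n\leq p$. Since $j_p=0$ and $j_{-1}=k$, we conclude that $c(v_p)=y_k(0)$. So the color $i=y_k(0)$ works.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gowers}]
We may assume $f$ is $1$-Lipschitz. Fix a positive rational $\delta<1/4$ with $17\delta\leq\varepsilon$. Let $\theta=1-\delta$, and choose $k\geq2$ with $\theta^{k-1}\leq\delta$. For a word $w$, let $\widehat{w}\in c_0$ be the vector obtained by replacing each nonzero entry $\pm j$ by $\pm\theta^{k-j}$. The following facts are immediate.
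\begin{itemize}
\item If $v$ and $w$ are neighbors, then $\|\widehat{v}-\widehat{w}\|\leq\delta$.
\item For all $t$ and $j\leq k$, we have $\|\widehat{S^jt}-(-\theta)^j\,\widehat{t}\,\|\leq\delta$.
\item Every $a\in[-1,1]$ is within $2\delta$ of $(-\theta)^j$ for some $j\leq k$, and for $a=1$ we can take $j=0$.
\end{itemize}
Cover the range of $f$ by finitely many intervals of length $\delta$, and color each nonzero word $w$ by an interval containing $f(\widehat{w}/\|\widehat{w}\|)$. Color the zero word arbitrarily. Take $i$ and $t_0<t_1<\cdots$ from Theorem~\ref{thm:words}, and let $E$ be the span of the vectors
\[
b_n=\widehat{t_{2n}}-\widehat{t_{2n+1}}.
\]
A unit vector $x\in E$ has the form $\sum_n a_n\widehat{t_n}$, where $|a_n|\leq1$ for all $n$ and $a_n=1$ for some $n$. By the three facts, there is a word $w$ of color $i$ with $\|x-\widehat{w}\|\leq4\delta$. Hence $\|x-\widehat{w}/\|\widehat{w}\|\|\leq8\delta$. So $f(x)$ is within $8\delta$ of a fixed interval of length $\delta$, and $f$ varies by at most $17\delta$ on $E\cap\Sph$.
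\end{proof}

The proof has three ingredients:
\begin{enumerate}
\item the choice of the points $y_j$, by about $k^2$ successive applications of Lemma~\ref{lem:ap};
\item the merging lemma, which establishes an arithmetical property of points that have already been chosen;
\item a search for the words $t_n$, which is computable from the $y_j$.
\end{enumerate}
Only the first contributes to the complexity of the subspace. We will see that an unbounded finite iteration of this kind cannot be avoided.

\section{Background on subspaces of $c_0$}\label{sec:background}

\subsection{Functions and subspaces}

The definitions in this section are made in $\RCA_0$. We code $c_0$ as the completion of the finitely supported rational sequences, as in \cite[Section II.10]{Simpson}. Let $\SphQ$ be the set of finitely supported rational vectors of norm $1$, which is dense in $\Sph$.

\begin{definition}
\
\begin{enumerate}
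\item A \emph{Lipschitz function} is a sequence of reals $\langle f(x):x\in\SphQ\rangle$ for which there is an $L$ with $|f(x)-f(y)|\leq L\|x-y\|$ for all $x,y\in\SphQ$. We identify $f$ with its continuous extension to $\Sph$.
\item A \emph{subspace} is a linearly independent infinite sequence of points of $c_0$. Its \emph{unit vectors} are the finite linear combinations of these points that have norm $1$.
\item A \emph{block sequence} is a sequence $\langle b_n:n\in\N\rangle$ in $\SphQ$ such that $\max\supp b_n<\min\supp b_{n+1}$ for all $n$.
\item A subspace \emph{$\varepsilon$-stabilizes} $f$ if $|f(x)-f(y)|\leq\varepsilon$ for all of its unit vectors $x$ and $y$.
\end{enumerate}
\end{definition}

\noindent Every block sequence is a subspace. Conversely, the usual gliding hump argument is effective.

\begin{proposition}\label{prop:block}
$\RCA_0$ proves that for every subspace $E$ and every rational $\gamma\in(0,1)$, there is a block sequence each of whose unit vectors is within $\gamma$ of a unit vector of $E$.
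\end{proposition}

\begin{proof}
Let $E=\langle v_n:n\in\N\rangle$. For each $m$, some nontrivial combination of $v_0,\ldots,v_m$ vanishes on the first $m$ coordinates. To see this in $\RCA_0$, use bounded $\Sigma^0_1$ comprehension to find a maximal nonvanishing minor, and apply Cramer's rule. By independence, this combination can be normalized. So for all $m$ and $n$ there are a rational combination $u$ of the $v_i$ and a vector $b\in\SphQ$ such that $\min\supp b\geq m$ and $\|u-b\|<\gamma2^{-n-2}$. This condition on $u$ and $b$ is $\Sigma^0_1$. By searching, we obtain a block sequence $\langle b_n\rangle$ and combinations $u_n$ with $\|u_n-b_n\|<\gamma2^{-n-2}$. If $x=\sum a_nb_n$ has norm $1$, then $|a_n|\leq1$ for all $n$, so $\|x-\sum a_nu_n\|<\gamma/2$. Now normalize $\sum a_nu_n$.
\end{proof}

\subsection{Reading intervals from a vector}

A Lipschitz function cannot detect the exact position at which a vector first reaches a given height, since a small perturbation can move that position arbitrarily far. Our coding therefore works with intervals of positions.

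For $x\in\SphQ$ and $0<\alpha\leq1$, let $\pos(x,\alpha)$ be the least $s$ with $|x(s)|\geq\alpha$. For $j\geq1$, let $\eta_j=1/(4(j+2))$. For $i\leq j$ and $0\leq\eta\leq\eta_j$, define the interval of integers
\[
I^j_i(x,\eta)=\Bigl[\pos\Bigl(x,\frac{i+1}{j+2}-\eta\Bigr),\ \pos\Bigl(x,\frac{i+1}{j+2}+\eta\Bigr)\Bigr].
\]

\begin{definition}
A \emph{$j$-property} is a set $P$ of tuples $(I_0,\ldots,I_j)$ of nonempty finite intervals that is closed under passing to nonempty subintervals. For $x\in\SphQ$, let
\[
\rho_P(x)=\frac{1}{\eta_j}\sup\bigl\{\eta\in[0,\eta_j]:(I^j_0(x,\eta),\ldots,I^j_j(x,\eta))\in P\bigr\},
\]
where $\sup\emptyset=0$.
\end{definition}

\begin{lemma}\label{lem:rho}
$\RCA_0$ proves that if $P$ is a $j$-property, then $\rho_P:\SphQ\to[0,1]$ exists, uniformly in $P$ and $j$, and is Lipschitz with constant $1/\eta_j$.
\end{lemma}

\begin{proof}
As $\eta$ grows, the intervals $I^j_i(x,\eta)$ grow, and they change only at finitely many rational values that can be read off from $x$. So $\rho_P$ is rational-valued and $\Delta^0_1$ in $P$. If $\|x-x'\|=\gamma\leq\eta$, then $I^j_i(x',\eta-\gamma)\subseteq I^j_i(x,\eta)$ for each $i$. Hence $\rho_P(x')\geq\rho_P(x)-\gamma/\eta_j$.
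\end{proof}

A \emph{staircase of length $N$} over a block sequence $\langle b_n\rangle$ is a vector
\[
x=\sum_{p=1}^N\frac{p}{N}\,b_{m_p},\qquad m_1<\cdots<m_N.
\]

\begin{lemma}\label{lem:stair}
$\RCA_0$ proves that for such a staircase, $\pos(x,\alpha)\in\supp b_{m_p}$, where $p=\lceil N\alpha\rceil$. If $N\geq4(j+2)$ and $i<j$, then the support of some $b_{m_p}$ with $p\geq2$ lies strictly between $I^j_i(x,\eta_j)$ and $I^j_{i+1}(x,\eta_j)$.
\end{lemma}

\begin{proof}
The first statement holds because each $b_n$ has norm $1$. The heights that define the right end of $I^j_i(x,\eta_j)$ and the left end of $I^j_{i+1}(x,\eta_j)$ differ by $1/(2(j+2))\geq2/N$. So the corresponding values of $p$ differ by at least $2$.
\end{proof}

\section{Oscillation stability}\label{sec:OS}

\begin{definition}
\
\begin{itemize}
\item $\OS$ is the statement that for every Lipschitz function $f$ and every $\varepsilon>0$, some subspace $\varepsilon$-stabilizes $f$.
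\item For a fixed rational $\varepsilon>0$, $\OS_\varepsilon$ is the statement that every $1$-Lipschitz function is $\varepsilon$-stabilized by some subspace.
\end{itemize}
\end{definition}

\noindent By Proposition~\ref{prop:block}, we obtain a statement equivalent to $\OS$ if we ask for a block sequence.

\subsection{The upper bound}

\begin{proposition}\label{prop:upper}
$\ACA_0'$ proves that for every Lipschitz function $f$ and every $\varepsilon>0$, there is an $n$ such that $f^{(n)}$ computes a block sequence that $\varepsilon$-stabilizes $f$. For each fixed $\varepsilon$, $\ACA_0$ proves $\OS_\varepsilon$.
\end{proposition}

\begin{proof}
We go through Section~\ref{sec:proof}. The space $\mathcal{X}$ and its finite powers are spaces of paths through bounded trees. So $\ACA_0$ proves that they are sequentially compact, and the nonemptiness of a closed subset is an arithmetical condition on a tree that codes it. The relations $\to$, $\lto$ and $\Rightarrow$ are arithmetical. So is mergeability, which says that for all $F$ and $m$ there are neighbors $w,w'>m$ in $W_l$ such that $a\cdot w$ and $b\cdot w'$ agree on $F$. The closed set $\{\bz:\bx\to\bz\}$ is coded by a tree arithmetical in $\bx$.

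In Lemma~\ref{lem:ap}(1), each step of the recursion asks whether the starting set meets finitely many given sets $C(U,m)$. This is a single arithmetical predicate of a finite list. The remaining choices in Lemma~\ref{lem:ap} are of a path through a bounded tree and of cluster points. So the lemma is provable in $\ACA_0$, as is known for Birkhoff's theorem in its usual form \cite{BHS,Day}. Moreover, there is a standard number $d$ such that, provably, the point $x$ in Lemma~\ref{lem:ap}(2) is computable from the $d$th jump of the given points. We may choose $d$ so that the same is true of the point $z$ in \eqref{eq:z}.

Lemma~\ref{lem:merge} is provable in $\ACA_0$, uniformly in $k$, $l$ and $r$. The induction in Claim 1 is on the statement that a certain closed subset of $\mathcal{X}^{q+1}$ is nonempty. The induction in Claim 2 is on the statement that $(a_0,a_p)$ is mergeable, for a sequence $\langle a_p:p\leq l\rangle$ fixed beforehand. Both statements are arithmetical.

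Now fix $c$, let $n=d(k+1)^2$, and suppose $Z=\langle c^{(j)}:j\leq n\rangle$ exists. Lemmas~\ref{lem:diagonal} and~\ref{lem:targets} successively choose fewer than $(k+1)^2$ points $z$ and $x_l$, among which are the $y_j$. Each is computable from the $d$th jump of the join of its predecessors, and each is required to have an arithmetical property. All other points in those proofs serve only to verify these properties. So the assertion that the first $q$ choices can be made, with the results computable from $c^{(dq)}$, is an assertion about indices that is arithmetical in $Z$. It follows for all relevant $q$ by arithmetical induction. Thus $c^{(n)}$ computes $\langle y_j:j\leq k\rangle$, which in turn computes $\langle t_m:m\in\N\rangle$ by a search.

Finally, the coloring used to derive Theorem~\ref{thm:gowers} can be taken to be computable from $f'$. This proves the first statement. For $\OS_\varepsilon$, the numbers $k$ and $n$ are standard, so $Z$ exists in $\ACA_0$.
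\end{proof}

\subsection{The reversal}

We approximate iterated jumps by tuples of stages, in the manner of Jockusch \cite{Jockusch}. Given a set $X$, let $g_0(e)=X(e)$. Let $g_{j+1}(e,s_1,\ldots,s_{j+1})$ be $1$ if $\Phi_e(e)$ halts within $s_1$ steps with oracle
\[
\langle g_j(u,s_2,\ldots,s_{j+1}):u<s_1\rangle,
\]
and let it be $0$ otherwise. As usual, a computation of $s$ steps makes only queries below $s$. The sequence $\langle g_j:j\in\N\rangle$ exists in $\RCA_0$.

For $j\geq1$, let $P_j$ be the $j$-property consisting of all $(I_0,\ldots,I_j)$ such that, for each $e\leq\max I_0$, the function $g_j(e,\cdot)$ is constant on $I_1\times\cdots\times I_j$. Write $\rho_j$ for $\rho_{P_j}$.

Given a block sequence $B=\langle b_n\rangle$, write $u\ll v$ if $\supp b_m\subseteq(u,v]$ for some $m\geq1$. A tuple $(s_1,\ldots,s_j)$ is \emph{spread above $e$} if $e\ll s_1\ll\cdots\ll s_j$. We call $B$ \emph{$j$-homogeneous} if, for every $e$, the function $g_j(e,\cdot)$ is constant on the tuples spread above $e$. This is a $\Pi^0_1$ condition, and it is trivial for $j=0$.

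\begin{lemma}\label{lem:hom}
$\RCA_0$ proves that if $\rho_j(x)>1/2$ for every rational unit vector $x$ of $B$, then $B$ is $j$-homogeneous.
\end{lemma}

\begin{proof}
First consider two tuples $\vec{s}$ and $\vec{s}\,'$, both spread above $e$, that differ in only one coordinate. We can then choose $0=m_0<m_1<\cdots<m_{j+1}$ such that $e<\min\supp b_{m_1}$ and
\[
\max\supp b_{m_i}\leq s_i,s_i'<\min\supp b_{m_{i+1}}\qquad(1\leq i\leq j).
\]
Let
\[
x=\sum_{i\leq j}\Bigl(\frac{i+1}{j+2}-\frac{\eta_j}{2}\Bigr)b_{m_i}+b_{m_{j+1}}.
\]
For each $i\leq j$, the interval $I^j_i(x,\eta_j/2)$ contains $[\max\supp b_{m_i},\min\supp b_{m_{i+1}}]$. Since $\rho_j(x)>1/2$, the tuple of these intervals belongs to $P_j$. Hence $g_j(e,\vec{s})=g_j(e,\vec{s}\,')$.

Given two arbitrary tuples spread above $e$, choose a third that is spread above all of their entries. Each of the two can be turned into the third by changing one coordinate at a time, from last to first, and every intermediate tuple is spread above $e$.
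\end{proof}

\begin{theorem}\label{thm:OS}
Over $\RCA_0$, these statements are equivalent.
\begin{enumerate}
\item $\ACA_0'$.
\item $\OS$.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition~\ref{prop:upper} shows that (1) implies (2). For the converse, work in $\RCA_0+\OS$, and fix $X$ and $n\geq1$. By Lemma~\ref{lem:rho}, the function
\[
f=\sum_{i=1}^n8^{-i}(1-\rho_i)
\]
is Lipschitz. Let $B=\langle b_m\rangle$ be a block sequence that $8^{-n-1}$-stabilizes it. For $j\leq n$, define $H_j(e)=g_j(e,\vec{s})$, where $\vec{s}$ is the least tuple spread above $e$. The sequence $\langle H_j:j\leq n\rangle$ exists by $\Delta^0_1$ comprehension, and $H_0=X$.

We show by $\Pi^0_1$ induction on $j\leq n$ that $B$ is $i$-homogeneous for all $i\leq j$. Assume this for some $j<n$. If $(s_1,\ldots,s_{j+1})$ is spread above $e$, then $(s_2,\ldots,s_{j+1})$ is spread above every $u<s_1$. Therefore
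\begin{equation}\label{eq:jump}
g_{j+1}(e,s_1,\ldots,s_{j+1})=1\iff\Phi_e^{H_j}(e)\text{ halts within }s_1\text{ steps}.
\end{equation}

We build a staircase $x$ of length $N=4(j+3)$. Let $p=\lceil N(1/(j+3)+\eta_{j+1})\rceil$, and choose $m_1<\cdots<m_p$ arbitrarily. By strong $\Sigma^0_1$ bounding, which holds in $\RCA_0$, there is an $s^*$ such that every convergent computation $\Phi_e^{H_j}(e)$ with $e\leq\max\supp b_{m_p}$ halts within $s^*$ steps. Choose the remaining blocks with supports beyond $s^*$.

By Lemma~\ref{lem:stair}, if $1\leq i\leq j+1$, then every tuple in $I^i_1(x,\eta_i)\times\cdots\times I^i_i(x,\eta_i)$ is spread above every $e\leq\max I^i_0(x,\eta_i)$. So $\rho_i(x)=1$ for $1\leq i\leq j$ by the inductive hypothesis, and $\rho_{j+1}(x)=1$ by \eqref{eq:jump} and the choice of $s^*$. Thus $f(x)\leq8^{-j-1}/7$. For every rational unit vector $x'$ of $B$, it follows that
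\[
8^{-j-1}(1-\rho_{j+1}(x'))\leq f(x')\leq8^{-j-1}\Bigl(\frac17+\frac18\Bigr).
\]
Hence $\rho_{j+1}(x')>1/2$. By Lemma~\ref{lem:hom}, $B$ is $(j+1)$-homogeneous, and the induction is complete.

For each $j<n$, the left side of \eqref{eq:jump} now says that $H_{j+1}(e)=1$, and $s_1$ can be taken arbitrarily large. So $H_{j+1}$ is the jump of $H_j$, and $\langle H_j:j\leq n\rangle$ is the required sequence.
\end{proof}

\begin{corollary}\label{cor:fixed}
For each positive rational $\varepsilon\leq1/25$, $\OS_\varepsilon$ is equivalent to $\ACA_0$ over $\RCA_0$.
\end{corollary}

\begin{proof}
One direction is part of Proposition~\ref{prop:upper}. For the other, apply $\OS_\varepsilon$ to the $1$-Lipschitz function $\rho_1/12$. By Proposition~\ref{prop:block}, there is a block sequence on whose unit vectors $\rho_1$ varies by less than $1/2$. The case $j=0$ of the preceding proof gives a staircase $x$ with $\rho_1(x)=1$. So the block sequence is $1$-homogeneous, and $H_1=X'$.
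\end{proof}

\subsection{Arithmetical bounds}

The next lemma will be used here and in Section~\ref{sec:spec}.

\begin{lemma}\label{lem:true}
$\ACA_0'$ proves that for every $X$, every block sequence $B$ and every $J$, there is a staircase $x$ over $B$ with the following property. If $1\leq j\leq J$ and $e\leq\max(J,\max I^j_0(x,\eta_j))$, then $g_j(e,\cdot)$ has constant value $X^{(j)}(e)$ on $I^j_1(x,\eta_j)\times\cdots\times I^j_j(x,\eta_j)$.
\end{lemma}

\begin{proof}
Let $h$ be an increasing function with $h(s)>s$ such that, for all $i<J$ and $u\leq s$, if $\Phi_u^{X^{(i)}}(u)$ halts then it does so within $h(s)$ steps. By induction on $j\leq J$, if $s_1\geq h(e)$ and $s_{i+1}\geq h(s_i)$ for $1\leq i<j$, then $g_j(e,s_1,\ldots,s_j)=X^{(j)}(e)$. Take a staircase of length $4(J+2)$ with $\min\supp b_{m_1}\geq h(J)$ and $\min\supp b_{m_{p+1}}\geq h(\max\supp b_{m_p})$ for all $p$. The conclusion follows from Lemma~\ref{lem:stair}.
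\end{proof}

\begin{corollary}\label{cor:bounds}
\
\begin{enumerate}
\item As $\varepsilon\to0$, there is an $n=O(\varepsilon^{-2}\log^2(1/\varepsilon))$ such that every computable $1$-Lipschitz function is $\varepsilon$-stabilized by a $\emptyset^{(n)}$-computable block sequence.
\item For each $n\geq1$ there is a computable $1$-Lipschitz function such that, for $\varepsilon<1/(8(n+2))$, every block sequence that $\varepsilon$-stabilizes it computes $\emptyset^{(n)}$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), the proof of Proposition~\ref{prop:upper} uses $O(k^2)$ jumps, and we can take $k=O(\varepsilon^{-1}\log(1/\varepsilon))$.

For (2), let $X=\emptyset$, and suppose $B$ $\varepsilon$-stabilizes $\eta_n\rho_n$. The staircase $x$ given by Lemma~\ref{lem:true} for $J=n$ has $\rho_n(x)=1$. So $B$ is $n$-homogeneous by Lemma~\ref{lem:hom}. The common value of $g_n(e,\cdot)$ on the tuples spread above $e$ is computable from $B$, uniformly in $e$. It equals $\emptyset^{(n)}(e)$, by Lemmas~\ref{lem:stair} and~\ref{lem:true} with $J\geq\max(n,e)$.
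\end{proof}

\section{The spectrum}\label{sec:spec}

Classically, the two statements below follow from Theorem~\ref{thm:gowers} in a few lines. We show that this step has a real cost.

\begin{definition}
\
\begin{itemize}
\item $\Spec$ is the statement that for every Lipschitz function $f$ there is a real $\lambda$ such that, for every $\varepsilon>0$, some subspace has $|f(x)-\lambda|\leq\varepsilon$ for all of its unit vectors $x$.
\item $\AOS$, or \emph{asymptotic oscillation stability}, is the statement that for every Lipschitz function $f$ there are a real $\lambda$ and a block sequence $\langle b_i:i\in\N\rangle$ such that, for all $n$, every unit vector $x$ of $\langle b_i:i\geq n\rangle$ has $|f(x)-\lambda|\leq2^{-n}$.
\end{itemize}
\end{definition}

\begin{theorem}\label{thm:spec}
Over $\RCA_0$, these statements are equivalent.
\begin{enumerate}
\item $\ACA_0^+$.
\item $\AOS$.
\item $\Spec$.
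\end{enumerate}
\end{theorem}

\begin{proof}
Assume (1), and fix $f$. Let $B$ be a block sequence computable from some $f^{(p)}$. Sending the $i$th standard basis vector to the $i$th term of $B$ gives a linear isometric embedding of $c_0$ into itself. Apply Proposition~\ref{prop:upper} to the composition of $f$ with this embedding. For any $n$, this gives a block sequence in the span of $B$ that $2^{-n}$-stabilizes $f$ and is computable from some $f^{(q)}$. The assertion that a pair $(q,e)$ is an index for such a sequence is arithmetical in $f^{(\omega)}$. Choosing least indices recursively, we obtain block sequences $B_0,B_1,\ldots$ such that $B_n$ $2^{-n}$-stabilizes $f$ and $B_{n+1}$ lies in the span of $B_n$. Choose a term $b_n$ of each $B_n$, with successive supports. Then $b_i$ lies in the span of $B_n$ for all $i\geq n$. So $\lambda=\lim_nf(b_n)$ exists, and (2) holds.

Clearly (2) implies (3). Now assume (3). It implies $\OS$, so we have $\ACA_0'$ by Theorem~\ref{thm:OS}. Fix $X$. Enumerate the pairs $(j,e)$ with $j\geq1$ effectively as $(j_m,e_m)$, in such a way that $j_m,e_m\leq m+1$. Let $Q_m$ be the $j_m$-property consisting of all $(I_0,\ldots,I_{j_m})$ such that $g_{j_m}(e_m,\cdot)$ is identically $1$ on $I_1\times\cdots\times I_{j_m}$. Put
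\[
f=\sum_{m\in\N}4^{-m}\rho_{Q_m}.
\]
By Lemma~\ref{lem:rho}, $f$ is Lipschitz, with constant at most $\sum_m4^{-m}\cdot4(m+3)<18$. Let $\lambda$ be given by $\Spec$.

Fix $M$. By $\ACA_0'$, there is a binary string $\tau_M$ of length $M+1$ with $\tau_M(m)=X^{(j_m)}(e_m)$ for all $m\leq M$. By Lemma~\ref{lem:true} with $J=M+1$, every block sequence has a unit vector $x$ such that $\rho_{Q_m}(x)=\tau_M(m)$ for all $m\leq M$. By Proposition~\ref{prop:block}, there are block sequences on whose unit vectors $f$ is as close to $\lambda$ as we like. Hence $\tau=\tau_M$ satisfies
\begin{equation}\label{eq:digits}
0\leq\lambda-\sum_{m\leq M}4^{-m}\tau(m)\leq\frac{4^{-M}}{3}.
\end{equation}
The sums belonging to distinct binary strings of length $M+1$ differ by at least $4^{-M}$. So $\tau_M$ is the only such string that satisfies \eqref{eq:digits}. The sequence $\langle\tau_M:M\in\N\rangle$ is therefore arithmetically definable from $\lambda$, and $X^{(\omega)}$ exists.
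\end{proof}

Theorems~\ref{thm:OS} and~\ref{thm:spec} together give Theorem~\ref{thm:main}.

\begin{corollary}
There is a computable Lipschitz function on $\Sph$ whose spectrum consists of a single real, and this real has the Turing degree of $\emptyset^{(\omega)}$.
\end{corollary}

\begin{proof}
Take $X=\emptyset$ in the preceding proof. By \eqref{eq:digits}, the only possible element of the spectrum is $\sum_m4^{-m}\emptyset^{(j_m)}(e_m)$.
\end{proof}

\begin{corollary}
The arithmetical sets form an $\omega$-model of $\RCA_0+\OS$ in which $\Spec$ fails.
\end{corollary}

\begin{proof}
This model satisfies $\ACA_0'$ but not $\ACA_0^+$.
\end{proof}

\section{Summary and questions}\label{sec:questions}

Our results are collected in Figure~\ref{fig:summary}.

\begin{figure}[h]
\[
\begin{array}{ccccc}
\ACA_0^+&\longleftrightarrow&\Spec&\longleftrightarrow&\AOS\\[2pt]
\Downarrow&&&&\\[2pt]
\ACA_0'&\longleftrightarrow&\OS&\longleftrightarrow&(\forall n)\,\mathsf{RT}^n_2\\[2pt]
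\Downarrow&&&&\\[2pt]
\ACA_0&\longleftrightarrow&\OS_\varepsilon&\longleftrightarrow&\mathsf{RT}^3_2
\end{array}
\]
\caption{Forms of Gowers's theorem over $\RCA_0$, for a fixed rational $0<\varepsilon\leq1/25$. Here $\mathsf{RT}^n_2$ is Ramsey's theorem for $2$-colorings of $n$-tuples. Neither vertical implication reverses.}\label{fig:summary}
\end{figure}

Corollary~\ref{cor:bounds} leaves a roughly quadratic gap.

\begin{question}
Do $O(1/\varepsilon)$ jumps always suffice to compute a block sequence that $\varepsilon$-stabilizes a computable $1$-Lipschitz function?
\end{question}

Lemma~\ref{lem:merge} depends on the freedom to perturb. Without it, two points of a minimal system need not be proximal, as any nontrivial rotation shows. Our method therefore says nothing about the exact partition theorems from which Theorem~\ref{thm:gowers} is usually derived.

\begin{question}
Does Gowers's $c_0$ theorem imply his $\FIN_k$ theorem, or at least Hindman's theorem, over $\RCA_0$?
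\end{question}

\noindent By Theorem~\ref{thm:OS}, this asks whether these partition theorems are provable in $\ACA_0'$. A positive answer would give arithmetical solutions to Hindman's theorem.

Finally, the proof of Lemma~\ref{lem:merge} uses little about $c_0$. It needs only that small perturbations on disjoint supports add up to a small perturbation, and that every word can be deformed to $0$ in a bounded number of small steps.

\begin{question}
For which other metric structures can oscillation stability be proved from almost periodicity alone?
\end{question}

\begin{thebibliography}{99}

\bibitem{BDDSV}
H.~Benham, A.~DeLapo, D.~D. Dzhafarov, R.~Solomon, and J.~D. Villano.
\newblock The Ginsburg--Sands theorem and computability theory.
\newblock {\em Adv. Math.}, 444, 2024. arXiv:2402.05990.

\bibitem{BHS}
A.~R. Blass, J.~L. Hirst, and S.~G. Simpson.
\newblock Logical analysis of some theorems of combinatorics and topological dynamics.
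\newblock In {\em Logic and Combinatorics}, volume~65 of {\em Contemp. Math.}, pages 125--156. Amer. Math. Soc., 1987.

\bibitem{CZ}
L.~Carlucci and K.~Zdanowski.
\newblock The strength of Ramsey's theorem for coloring relatively large sets.
\newblock {\em J. Symb. Log.}, 79(1):89--102, 2014.

\bibitem{CDT}
P.~Cholak, N.~Dobrinen, and H.~Towsner.
\newblock The finite big Ramsey degrees of Henson graphs are provable in $\mathrm{ACA}_0$.
\newblock arXiv:2606.30885, 2026.

\bibitem{Day}
A.~R. Day.
\newblock On the strength of two recurrence theorems.
\newblock {\em J. Symb. Log.}, 81(4):1357--1374, 2016.

\bibitem{Gowers}
W.~T. Gowers.
\newblock Lipschitz functions on classical spaces.
\newblock {\em European J. Combin.}, 13(3):141--151, 1992.

\bibitem{Hirschfeldt}
D.~R. Hirschfeldt.
\newblock {\em Slicing the Truth}.
\newblock World Scientific, 2014.

\bibitem{Jockusch}
C.~G. Jockusch, Jr.
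\newblock Ramsey's theorem and recursion theory.
\newblock {\em J. Symbolic Logic}, 37:268--280, 1972.

\bibitem{Kanellopoulos}
V.~Kanellopoulos.
\newblock A proof of W.~T. Gowers' $c_0$ theorem.
\newblock {\em Proc. Amer. Math. Soc.}, 132(11):3231--3242, 2004.

\bibitem{Liao}
Y.~Liao.
\newblock A recursive coloring function without $\Pi^0_3$ solution for Hindman's theorem.
\newblock arXiv:2206.06859, 2022.

\bibitem{LP}
L.~Liu and L.~Patey.
\newblock Hindman's theorem does not code $\emptyset^{(\omega)}$ in one application.
\newblock arXiv:2607.17666, 2026.

\bibitem{Milman}
V.~D. Milman.
\newblock Geometric theory of Banach spaces, II: Geometry of the unit sphere.
\newblock {\em Russian Math. Surveys}, 26(6):79--163, 1971.

\bibitem{Montalban}
A.~Montalb\'an.
\newblock Open questions in reverse mathematics.
\newblock {\em Bull. Symbolic Logic}, 17(3):431--454, 2011.

\bibitem{OS}
E.~Odell and Th.~Schlumprecht.
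\newblock The distortion problem.
\newblock {\em Acta Math.}, 173(2):259--281, 1994.

\bibitem{Ojeda}
D.~Ojeda-Aristizabal.
\newblock Finite forms of Gowers' theorem on the oscillation stability of $c_0$.
\newblock {\em Combinatorica}, 37(2):143--155, 2017.

\bibitem{Simpson}
S.~G. Simpson.
\newblock {\em Subsystems of Second Order Arithmetic}.
\newblock Cambridge University Press, second edition, 2009.

\bibitem{Todorcevic}
S.~Todorcevic.
\newblock {\em Introduction to Ramsey Spaces}.
\newblock Princeton University Press, 2010.

\bibitem{Tyros}
K.~Tyros.
\newblock Primitive recursive bounds for the finite version of Gowers' $c_0$ theorem.
\newblock {\em Mathematika}, 61(3):501--522, 2015.

\end{thebibliography}

\end{document}
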